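\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\title{Slider-pinning Rigidity: a Short Proof via Stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Streinu and Theran's characterization of generic slider-pinning. It rests on one observation: in a generic planar framework, multiplying a stress by the angular velocities of the bars in an infinitesimal motion gives another stress.
\end{abstract}

\section{Introduction}

A \emph{bar-slider framework} consists of points in the plane, some pairs of which are held at fixed distances by bars, and some of which are confined to fixed lines by sliders. It is recorded by a graph $G$ with an edge for each bar and a loop for each slider. An edge $ij$ carries a squared length $\ell_{ij}$, and a loop $k$ carries a normal vector $\vec n_k\neq\vec 0$ and a number $s_k$. A \emph{realization} $G(\vec p)$ is a point set $\vec p=(\vec p_1,\dots,\vec p_n)$ with
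\begin{equation}\label{eq:constraints}
\|\vec p_i-\vec p_j\|^2=\ell_{ij}\quad\text{for each edge $ij$},\qquad
\iprod{\vec n_k}{\vec p_i}=s_k\quad\text{for each loop $k$ at a vertex $i$}.
\end{equation}

\paragraph{The slider-pinning problem.}
The framework $G(\vec p)$ is \emph{pinned} when $\vec p$ is an isolated real solution of \eqref{eq:constraints}, and \emph{minimally pinned} when, moreover, every bar and slider is needed for this. Which graphs give minimally pinned frameworks? The main theorem of \cite{ST} answers this in the generic case by a counting condition, recalled in Section~\ref{sec:sparse}.

\begin{theorem}[\textbf{Generic slider-pinning, Streinu and Theran \cite{ST}}]\label{thm:main}
A generic bar-slider framework is minimally pinned exactly when its graph is looped-Laman.
\end{theorem}

All the difficulty lies in passing from the counts to linear independence of the constraints. We prove that step in the following form.

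\begin{theorem}[\textbf{Sparsity implies independence}]\label{thm:indep}
Let $G$ be graded-sparse, and suppose that no two of its sliders are parallel. Then the rows of its rigidity matrix are linearly independent at some point set $\vec p$.
\end{theorem}

The loop-free case of Theorem~\ref{thm:indep} is the hard direction of the Maxwell-Laman Theorem, due to Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}. We do not assume that theorem, so we obtain a proof of it as well.

\paragraph{Historical note on the proofs.}
Streinu and Theran decompose the graph into looped forests, use the decomposition to represent an auxiliary matroid, and then show by contracting edges that a generic direction-slider network can be drawn with no collapsed edge. This extends Whiteley's approach \cite{Whiteley} to the loop-free case. Katoh and Tanigawa \cite{KT} allow arbitrary prescribed slider directions, by way of a theorem on rooted-tree decompositions with matroid constraints.

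More proofs are known when there are no sliders. The survey \cite{CJJT} presents two short ones. The first is an induction, which uses the sparsity matroid and the geometric lemmas on Henneberg extensions. The second is Whiteley's version of the proof of Lov\'asz and Yemini \cite{LY}, and uses Nash-Williams' decomposition theorem. Other proofs use tree decompositions \cite{Tay}, tropical geometry \cite{Bernstein} or Dilworth truncation \cite{ADT}.

\paragraph{From stresses to rigidity.}
The proof given here needs no induction, no decomposition and no special position, and it uses nothing about sparse graphs beyond their definition. A minimal dependent set of constraints has only one stress, up to scale. Given an infinitesimal motion, multiply the stress on each bar by the angular velocity of that bar, and the stress on each slider by zero. We show that the result is again a stress. Hence all the multipliers are equal, so the motion is a rigid motion, and is a translation if a slider is present. Counting dimensions then shows that the set violates sparsity.

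Several ingredients are borrowed. Lemma~\ref{lem:pencil} is a standard fact on matrices of maximal rank, going back at least to Flanders \cite{Flanders}. For rigidity matrices it is a first-order form of Connelly's theorem \cite{Connelly} that a stress of a generic framework is a stress of every framework with the same edge lengths; see also \cite{GHT}. Turning velocities through a right angle is the classical device behind parallel redrawings \cite{Whiteley}. The rigidity of circuits is a familiar consequence of the Maxwell-Laman Theorem \cite{GSS}, and Lemma~\ref{lem:AR} is the argument of Asimow and Roth \cite{AR}. What we believe to be new is the direct proof, by multiplying the stress, that circuits move rigidly (Lemma~\ref{lem:circuit}).

\paragraph{Genericity.}
We call a framework \emph{generic} if the rank of its rigidity matrix is the largest possible for its graph, over all point sets and normals. The frameworks excluded are those at which all minors of that size vanish, and they form a proper algebraic set. This is the rank condition of \cite{ST}. It holds, in particular, whenever the coordinates are algebraically independent.

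\paragraph{Organization.}
Section~\ref{sec:sparse} contains the definitions and the easy direction. Section~\ref{sec:circuits} proves Theorem~\ref{thm:indep}. Section~\ref{sec:parallel}, which is not used later, extends it to parallel sliders. Section~\ref{sec:rigidity} deduces Theorem~\ref{thm:main}.

\paragraph{Notations.}
The numbers of vertices, edges and loops are $n,m,c$ for $G$ and $n',m',c'$ for a subgraph. Multiple edges and loops are allowed, and loops are not counted as edges. For a plane vector, $(a,b)^\perp=(-b,a)$. For $\vec v\in(\R^2)^n$ we put $\vec v^\perp=(\vec v_1^\perp,\dots,\vec v_n^\perp)$.

\section{Graded-sparse graphs and the rigidity matrix}\label{sec:sparse}

We call $G$ \emph{graded-sparse}, short for the $(2,0,3)$-graded-sparse of \cite{ST}, if:
\begin{itemize}
\item $m'\le 2n'-3$ for every loop-free subgraph with at least one edge;
\item $m'+c'\le 2n'$ for every subgraph.
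\end{itemize}
A graded-sparse graph with $m+c=2n$ is \emph{looped-Laman}.

\paragraph{Motions and stresses.}
The \emph{rigidity matrix} $\vec M_G(\vec p,\vec n)$ is the $(m+c)\times 2n$ matrix that sends $\vec u\in(\R^2)^n$ to the vector with entries
\[
\iprod{\vec p_i-\vec p_j}{\vec u_i-\vec u_j}\quad\text{for each edge $ij$},\qquad
\iprod{\vec n_k}{\vec u_i}\quad\text{for each loop $k$ at a vertex $i$}.
\]
This formula makes sense for all $(\vec p,\vec n)$, including zero normals, and it is linear in the pair $(\vec p,\vec n)$. The matrix of a subgraph has only the $2n'$ columns of its own vertices.

A \emph{motion}, always meaning an infinitesimal one, is a vector $\vec u$ with $\vec M_G\vec u=\vec 0$. A \emph{stress} is a vector $\omega$ with $\omega^\T\vec M_G=\vec 0$. A motion is \emph{trivial} if $\vec u_i=\tau\vec p_i^\perp+\vec a$ for all $i$, where $\tau\in\R$ and $\vec a\in\R^2$ are fixed. It is a \emph{translation} if this holds with $\tau=0$.

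\begin{lemma}[Maxwell's count \cite{Maxwell}]\label{lem:maxwell}
If the rows of $\vec M_G(\vec p,\vec n)$ are independent for some $(\vec p,\vec n)$, then $G$ is graded-sparse.
\end{lemma}
\begin{proof}
The matrix of a subgraph has independent rows and $2n'$ columns, so $m'+c'\le 2n'$. Suppose the subgraph is loop-free and has an edge $ij$. The row of $ij$ is non-zero, so $\vec p_i\ne\vec p_j$. The vectors $(\tau\vec p_h^\perp+\vec a)_h$ therefore form a $3$-dimensional subspace of the kernel, and $m'\le 2n'-3$.
\end{proof}

\section{Motions of circuits}\label{sec:circuits}

Throughout this section the normals $\vec n$ are fixed. A \emph{circuit at $\vec p$} is a subgraph formed by a minimal dependent set of rows of $\vec M_G(\vec p,\vec n)$, together with the vertices that these edges and loops meet.

\paragraph{Roadmap.} There are three steps.
\begin{itemize}
\item Perturbing a matrix of maximal rank gives a relation between its left and right kernels (Lemma~\ref{lem:pencil}).
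\item This relation forces the motions of a circuit to be trivial (Lemma~\ref{lem:circuit}).
\item A circuit with so few motions has too many edges and loops (proof of Theorem~\ref{thm:indep}).
\end{itemize}

\begin{lemma}\label{lem:pencil}
Let $\vec A$ and $\vec B$ be real matrices with $\rank(\vec A+t\vec B)\le\rank\vec A$ for all $t\in\R$. If $\vec A\vec u=\vec 0$ and $\omega^\T\vec A=\vec 0$, then $\omega^\T\vec B\vec u=0$.
\end{lemma}
\begin{proof}
Let $\vec A\vec x_1,\dots,\vec A\vec x_r$ be a basis of the image of $\vec A$. For $t\ne0$, the $r+1$ vectors
\[
(\vec A+t\vec B)\vec x_1,\ \dots,\ (\vec A+t\vec B)\vec x_r,\quad \vec B\vec u=(\vec A+t\vec B)(\vec u/t)
\]
lie in the image of $\vec A+t\vec B$, so they are dependent. Dependence is a closed condition, so it persists at $t=0$. Thus $\vec B\vec u$ lies in the image of $\vec A$, which $\omega^\T$ annihilates.
\end{proof}

\begin{lemma}\label{lem:circuit}
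Let $C$ be a circuit at $\vec p$. Suppose that the points $\vec p_i$ are distinct, and that $\rank\vec M_C(\vec q,\vec n)\le\rank\vec M_C(\vec p,\vec n)$ for all point sets $\vec q$. Then every motion of $C$ at $\vec p$ is trivial. If $C$ has a loop, every motion is a translation.
\end{lemma}
\begin{proof}
Put $\vec A=\vec M_C(\vec p,\vec n)$ and let $\omega$ be a non-zero stress. By minimality, a non-zero stress has no zero entry, and hence every stress is a multiple of $\omega$. Also $C$ is connected, because the restriction of $\omega$ to a connected component is a stress.

Let $\vec u$ be a motion. For each edge $ij$, the vector $\vec u_i-\vec u_j$ is orthogonal to $\vec p_i-\vec p_j\ne\vec 0$, so
\begin{equation}\label{eq:angular}
\vec u_i-\vec u_j=\lambda_{ij}(\vec p_i-\vec p_j)^\perp
\end{equation}
for a number $\lambda_{ij}$, the angular velocity of the bar. Let $\Lambda$ be the diagonal matrix with entry $\lambda_{ij}$ for each edge and $0$ for each loop. For every $\vec v\in(\R^2)^{n'}$ we have
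\begin{equation}\label{eq:key}
\vec M_C(\vec v^\perp,\vec 0)\,\vec u=\Lambda\vec A\vec v.
\end{equation}
Indeed, both sides vanish in the row of a loop, and in the row of an edge \eqref{eq:angular} gives
\[
\iprod{(\vec v_i-\vec v_j)^\perp}{\vec u_i-\vec u_j}=\lambda_{ij}\iprod{\vec p_i-\vec p_j}{\vec v_i-\vec v_j}.
\]

Lemma~\ref{lem:pencil} applies with $\vec B=\vec M_C(\vec v^\perp,\vec 0)$, since $\vec A+t\vec B=\vec M_C(\vec p+t\vec v^\perp,\vec n)$. Together with \eqref{eq:key}, it gives $\omega^\T\Lambda\vec A\vec v=0$ for every $\vec v$. In other words, \emph{$\Lambda\omega$ is a stress}.

Therefore $\Lambda\omega=\tau\omega$ for some $\tau$. As $\omega$ has no zero entry, every diagonal entry of $\Lambda$ equals $\tau$. In particular, $\tau=0$ if $C$ has a loop. By \eqref{eq:angular}, the vector $\vec u_i-\tau\vec p_i^\perp$ is the same at both ends of each edge. Since $C$ is connected, it is the same at all vertices.
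\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:indep}}]
Choose distinct points $\vec p$ at which the matrix of every subgraph has its largest rank for the given normals. This is possible, because it only requires avoiding the zeros of finitely many non-zero polynomials. Suppose the rows of $\vec M_G(\vec p,\vec n)$ are dependent, and let $C$ be a circuit. Its matrix has rank $m'+c'-1$. Writing $d$ for the dimension of its space of motions, we get
\begin{equation}\label{eq:count}
m'+c'=2n'-d+1.
\end{equation}

If $C$ is loop-free, then $d\le3$ by Lemma~\ref{lem:circuit}, so $m'\ge 2n'-2$. This contradicts sparsity.

If $C$ has a loop, let $\omega$ be a non-zero stress of $C$. Evaluating $\omega^\T\vec M_C=\vec 0$ on the vectors $(\vec a,\dots,\vec a)$ gives $\sum_k\omega_k\vec n_k=\vec 0$, summed over the loops of $C$. No term is zero, so $C$ has at least two loops. Their normals are not parallel, so no non-zero translation is a motion. Now Lemma~\ref{lem:circuit} gives $d=0$, and $m'+c'=2n'+1$ again contradicts sparsity.
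\end{proof}

\paragraph{Remarks on genericity.}
The rank hypothesis in Lemma~\ref{lem:circuit} cannot be dropped. Following an example in \cite{ST}, take an equilateral triangle with a slider at each vertex, tangent to the circumcircle. It is a circuit with loops, yet rotation about the center is a motion.

On the other hand, no condition on the normals is needed beyond their being pairwise non-parallel. A set of rows that is independent for some $(\vec p,\vec n)$ is graded-sparse by Lemma~\ref{lem:maxwell}, so Theorem~\ref{thm:indep} applies to it. Hence for any pairwise non-parallel normals, every point set that maximizes the rank gives a generic framework.

\section{Parallel and axis-parallel sliders}\label{sec:parallel}

Lemma~\ref{lem:circuit} allows parallel sliders, so it also handles prescribed slider directions, the case settled by Katoh and Tanigawa \cite{KT}. This includes axis-parallel sliders. For a subgraph with a loop, let $\rho'\in\{1,2\}$ be the dimension of the span of its normals.

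\begin{theorem}[\textbf{Prescribed slider directions, cf.\ \cite{KT}}]
Fix any non-zero normals $\vec n$. The rows of $\vec M_G(\vec p,\vec n)$ are independent for some $\vec p$ if and only if:
\begin{itemize}
\item $m'\le 2n'-3$ for every loop-free subgraph with at least one edge;
\item $m'+c'\le 2n'-2+\rho'$ for every subgraph with a loop.
\end{itemize}
\end{theorem}
\begin{proof}
The translations that are motions of a subgraph with a loop form a space of dimension $2-\rho'$. This and Lemma~\ref{lem:maxwell} show that the counts are necessary. Conversely, choose $\vec p$ as in the proof of Theorem~\ref{thm:indep}. By Lemma~\ref{lem:circuit}, a circuit has $d\le 3$ if it is loop-free and $d=2-\rho'$ otherwise. In either case \eqref{eq:count} violates the counts.
\end{proof}

\section{Generic rigidity via independence}\label{sec:rigidity}

It remains to pass from the rigidity matrix to the equations \eqref{eq:constraints}.

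\begin{lemma}[after Asimow and Roth \cite{AR}]\label{lem:AR}
A generic framework $G(\vec p)$ is pinned if and only if its rigidity matrix has rank $2n$.
\end{lemma}
\begin{proof}
Let $f(\vec q)$ have entries $\frac12\|\vec q_i-\vec q_j\|^2$ for the edges and $\iprod{\vec n_k}{\vec q_i}$ for the loops. The solutions of \eqref{eq:constraints} form the fiber of $f$ through $\vec p$, and the Jacobian of $f$ at $\vec q$ is $\vec M_G(\vec q,\vec n)$. Let $r$ be its rank at $\vec p$. Near $\vec p$ the rank is at least $r$ by continuity, and at most $r$ by genericity. By the constant rank theorem, the fiber is a manifold of dimension $2n-r$ near $\vec p$. So $\vec p$ is isolated exactly when $r=2n$.
\end{proof}

A framework whose rigidity matrix has independent rows is automatically generic, so the lemma applies to it.

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:main}}]
Let $G(\vec p)$ be generic. Suppose first that $G$ is looped-Laman. The rigidity matrix has $2n$ rows, and by Theorem~\ref{thm:indep} its largest possible rank is $2n$. By genericity the rows are independent, and $G(\vec p)$ is pinned by Lemma~\ref{lem:AR}. Deleting a bar or a slider leaves $2n-1$ independent rows, so by the same lemma the remaining framework is not pinned.

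Conversely, suppose that $G(\vec p)$ is minimally pinned. By Lemma~\ref{lem:AR}, some $2n$ rows are independent, and the corresponding bars and sliders already pin the framework. By minimality there are no others. Thus $m+c=2n$, and $G$ is graded-sparse by Lemma~\ref{lem:maxwell}.
\end{proof}

\end{document}
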